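# A chaotic Bose mixture can stay demixed forever

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field dynamics of two bosonic species in a three-well ring with small tunnelling amplitude $T$. Simulations have indicated that chaos and phase separation can coexist in this system over finite times. We prove that they can coexist for all times. For all interactions with $W\neq0$ and $W^2\neq U_aU_b$, there is a compact invariant set on which the entropy of mixing is as small as desired and the topological entropy is of order $\sqrt T$. For twin species with $0<W/U<5/4$ and $W\ne U$, this set is connected to completely mixed states within its own energy shell, so energy conservation does not explain the effect. The proof uses a minimization argument that transfers chaos from an averaged system to the exact one. We also treat longer rings, and obtain exponentially long demixing for open sets of initial conditions.

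## 1. Introduction

Two condensates that repel each other strongly tend to occupy different regions of space. In a three-well ring the ground state reaches this separation in two steps [1], and the corresponding phase diagram is also known for unequal species [2]. The excited dynamics is governed by coupled discrete nonlinear Schrödinger equations, where chaos can even assist the formation of immiscible solitons [3].

Richaud and Penna [4] simulated a large family of trajectories starting near demixed stationary states of the trimer. Many had a positive Lyapunov exponent and yet remained demixed throughout the simulation (see also [5]). In some cases the energy shell contains no strongly mixed state. For the other cases they suggested that the mixed states are enclosed in regular islands, and left the question open. As far as we know, the coexistence of chaos and demixing has not been proved in either case.

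Rigorous work on related problems includes the proof of homoclinic chaos for a single species when one of three sites is weakly coupled [6]. Chaos in the averaged system near a double resonance has been studied in depth [7–9], and chaos of a truncated normal form can be followed in the full equations for long finite times [10]. Infinite times raise a further difficulty. The averaged-out degrees of freedom are not hyperbolic, so tiny remainders can make them drift and carry an orbit out of the chaotic region.

In this work we overcome that difficulty for the mixture. We construct orbits that remain arbitrarily well demixed for all $t\in\mathbb R$, while the waiting times between their phase slips follow any prescribed sequence of "short" and "long". The species may have different masses, populations and interactions, and no assumption about regular islands is needed.

Several ingredients are borrowed. Minimization inside windows goes back to Mather and Bessi [11, 12], and discrete actions for homoclinic chains are reviewed in [13]. The principle that minimizers have bounded momenta appears in [14, 15]. We combine these ideas with a choice between librating and rotating periodic orbits, which makes minimization possible even when the interaction energy is indefinite.

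Section 2 introduces the model, and section 3 separates slow and fast variables. Section 4 treats the slow system, and section 5 controls the drift. The main theorem is in section 6. Section 7 extends it, and section 8 states what remains open.

## 2. The model and its degree of mixing

The mean-field Hamiltonian is $H=H_0+\varepsilon^2V$, where

$$H_0=\sum_{j=1}^3\Big(\frac{U_a}{2}n_j^2+\frac{U_b}{2}m_j^2+Wn_jm_j\Big),\tag{1}$$

$$V=-2\sum_{j=1}^3\Big(\bar T_a\sqrt{n_jn_{j+1}}\cos(\phi_{j+1}-\phi_j)+\bar T_b\sqrt{m_jm_{j+1}}\cos(\psi_{j+1}-\psi_j)\Big).\tag{2}$$

Indices are taken modulo 3. The populations $n_j,m_j$ are the momenta conjugate to the phases $\phi_j,\psi_j$. The tunnelling amplitudes are $T_a=\varepsilon^2\bar T_a$ and $T_b=\varepsilon^2\bar T_b$.

We fix positive values of $U_a,U_b,\bar T_a,\bar T_b$, $N=\sum n_j$ and $M=\sum m_j$. We identify states that differ only in the two global phases, which leaves four degrees of freedom.

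As in [4], mixing is measured by

$$S_{mix}=-\frac13\sum_{j=1}^3\Big(\frac{n_j}{n_j+m_j}\log\frac{n_j}{n_j+m_j}+\frac{m_j}{n_j+m_j}\log\frac{m_j}{n_j+m_j}\Big).\tag{3}$$

It equals $\log2$ when $n_j=m_j$ in every well. It vanishes, and is continuous, at

$$n=(N/2,\,0,\,N/2),\qquad m=(0,\,M,\,0).\tag{4}$$

With $\phi_1-\phi_3=\pi$, this is the "Single Depleted Well – Soliton" configuration of [4].

In the proofs we rescale time so that $U_a=1$, and write $w=W$ and $\mu=U_b-w^2$. Until section 7.2 we assume $w\neq0$ and $\mu\neq0$.

## 3. Slow and fast variables near a demixed configuration

Put

$$n_2=u,\quad n_{1,3}=\frac{N-u}{2}\pm\bar p,\qquad m_2=M-v,\quad m_{1,3}=\frac v2\pm\bar q.$$

The angles conjugate to $\bar p,\bar q,u,v$ are

$$\phi=\phi_1-\phi_3,\quad\psi=\psi_1-\psi_3,\quad\alpha=\phi_2-\frac{\phi_1+\phi_3}{2},\quad\beta=\frac{\psi_1+\psi_3}{2}-\psi_2.$$

We regard them as real variables on a covering space. The interaction energy splits exactly:

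$$H_0=F(u,v)+(\bar p+w\bar q)^2+\mu\bar q^2.\tag{5}$$

Here $F$ is a quadratic polynomial with quadratic part $\frac34(u^2-2wuv+U_bv^2)$.

Choose a *base point* $(u_0,v_0)\in(0,N)\times(0,M)$, with $\bar p=\bar q=0$, whose frequencies $(\omega_a,\omega_b)=\nabla F(u_0,v_0)$ satisfy

$$\omega_a\omega_b\neq0,\qquad\frac{\omega_a}{\omega_b}\in\mathbb Q,\qquad\kappa:=\frac32\Big(1+2w\frac{\omega_a}{\omega_b}+U_b\frac{\omega_a^2}{\omega_b^2}\Big)\neq0.\tag{6}$$

Since $\mu\ne0$, the map $\nabla F$ is an affine isomorphism. Such points are therefore dense, and in particular they accumulate at (4).

Set $E=F(u_0,v_0)$. At the base point,

$$V=-A\cos\phi-B\cos\psi-A'\cos\alpha\cos\frac\phi2-B'\cos\beta\cos\frac\psi2,$$

where $A=\bar T_a(N-u_0)$, $B=\bar T_bv_0$, and $A',B'$ are constants. To remove the last two terms, define

$$g=\frac{A'}{\omega_a}\sin\alpha\cos\frac\phi2+\frac{B'}{\omega_b}\sin\beta\cos\frac\psi2$$

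and introduce new momenta by

$$(u,v,\bar p,\bar q)=(u_0,v_0,0,0)+\varepsilon(I,J,p,q)+\varepsilon^2(\partial_\alpha g,\partial_\beta g,\partial_\phi g,\partial_\psi g).\tag{7}$$

In the time $\varepsilon t$, the motion is generated by

$$\frac{H-E}{\varepsilon^2}=\frac{\omega_aI+\omega_bJ}{\varepsilon}+\frac34(I^2-2wIJ+U_bJ^2)+h+O(\varepsilon),\tag{8}$$

where the *slow Hamiltonian* is

$$h=(p+wq)^2+\mu q^2-A\cos\phi-B\cos\psi.\tag{9}$$

The remainder in (8) is $2\pi$-periodic in $\alpha,\beta$ and $4\pi$-periodic in $\phi,\psi$. It is $O(\varepsilon)$ with all its derivatives on bounded sets of momenta.

On the shell $H=E$, write $J=-(\omega_aI+\varepsilon K)/\omega_b$ and solve for $K$ by the implicit function theorem. With $s=\varepsilon\beta/\omega_b$ and $\theta=\alpha-\omega_a\beta/\omega_b$, we have

$$I\,d\alpha+J\,d\beta=I\,d\theta-K\,ds.$$

The orbits on the shell therefore obey Hamilton's equations in the time $s$, with Hamiltonian

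$$K=\tfrac12\kappa I^2+h(\phi,\psi,p,q)+R(\phi,\psi,p,q,\theta,I,s).\tag{10}$$

For bounded momenta, $R$ and its derivatives in all variables except $s$ are $O(\varepsilon)$. The function $R$ is $2\pi$-periodic in $\theta$. By (6), it is also periodic in $s$, with a period of order $\varepsilon$. Finally,

$$ds/dt=\varepsilon\,(1+O(\varepsilon)).\tag{11}$$

## 4. Phase slips in the slow system

Consider (9) on $\mathbb T^2\times\mathbb R^2$. A *slip pair* consists of a hyperbolic periodic orbit $\gamma\subset\{\cos\phi<0\}$ and an orbit $\Gamma$ homoclinic to it, with two properties:

- The stable and unstable manifolds of $\gamma$ intersect along $\Gamma$ transversally within their energy level $h=e_0$.
- $\Gamma$ meets $\{\phi=0\}$ exactly once, and $\dot\phi>0$ at its points with $\cos\phi\geq0$.

The orbit $\gamma$ continues to nearby energies $e$. We denote its period by $P(e)$.

**Proposition 1.** *There is $b_0(w,\mu)>0$ such that, for $0<B/A<b_0$, the Hamiltonian (9) has a slip pair with $P'(e_0)>0$ and another with $P'(e_0)<0$.*

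The proof is in Appendix A. In one pair $\psi$ librates along $\gamma$, and in the other it rotates. We need both because $\kappa$ can have either sign.

We next describe the orbits that pass from one slip to the next. Let $z_*$ be the point of $\Gamma$ on the section $\phi=0$. Any ordered pair of transverse lines in a plane can be mapped to any other by an area-preserving linear map. We can thus choose affine coordinates $(x,y)$ in the $(\psi,q)$-plane, centred at $z_*$, such that

$$q\,d\psi=y\,dx+d\Theta(x,y)$$

for some function $\Theta$, and such that the unstable and stable manifolds meet the section in graphs $y=y^u(x,e)$ and $y=y^s(x,e)$ with

$$y^u(x,e_0)=x+O(x^2),\qquad y^s(x,e_0)=-x+O(x^2).\tag{12}$$

Fix a compact neighbourhood $\mathcal U$ of $\gamma\cup\Gamma$ on which $\partial_ph>0$ wherever $\cos\phi\ge0$.

**Lemma 2.** *There are $C_1>0$, $\rho\in(0,1)$ and a neighbourhood of $(0,0,e_0)$ with the following property. For every large integer $\ell$ and every $(x,x',e)$ in this neighbourhood, there is an orbit segment of energy $e$ in the interior of $\mathcal U$, from $(\phi,x,y)=(0,x,y)$ to $(2\pi,x',y')$. It depends analytically on $(x,x',e)$. Its end data and its duration $\tau$ satisfy*

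$$y=y^s(x,e)+O(\rho^\ell),\qquad y'=y^u(x',e)+O(\rho^\ell),$$

$$|\tau-\ell P(e)|+|\partial_e\tau-\ell P'(e)|\le C_1.\tag{13}$$

We call these segments *legs*. The lemma is a form of Shilnikov's boundary-value estimate [16], and is proved in Appendix B.

## 5. How to keep the fast variables from drifting

We now allow $\theta,I\in\mathbb R^d$ and a symmetric matrix $\kappa$ in (10), reading $\kappa I^2$ as $I\cdot\kappa I$. The trimer corresponds to $d=1$.

**Proposition 3.** *Suppose that $h$ has a slip pair for which $P'(e_0)\kappa$ is negative definite. Then there are $\zeta,c_0,C_0>0$ and disjoint compact intervals $\mathcal T_0,\mathcal T_1\subset(0,\infty)$ with the following property.*

*Let $R$ be smooth for $|p|,|q|,|I|\le C_0$ and all real $\phi,\psi,\theta,s$. Let it be $2\pi$-periodic in each component of $\theta$, and periodic in $s$ with period $s_*\le1$. Suppose that $R$ and its first two derivatives in the variables other than $s$ are bounded by $\zeta$.*

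*Then, for every $\sigma\in\{0,1\}^{\mathbb Z}$, the Hamiltonian (10) has a solution defined for all $s$ such that:*

- *$|p|,|q|,|I|\le C_0$;*
- *$d\phi/ds\ge c_0$ wherever $\cos\phi\geq0$;*
- *$\phi(s_k)=2\pi k$ at times satisfying $s_{k+1}-s_k\in\mathcal T_{\sigma_k}$.*

*Proof.* Reversing the signs of all momenta and of $K$ preserves Hamilton's equations, and changes the signs of both $\kappa$ and $P'$. We may therefore assume $\kappa>0$ and $P'(e_0)<0$.

Write $P_0=P(e_0)$ and $\langle a,a'\rangle=a\cdot\kappa^{-1}a'$, with associated norm $\|\cdot\|$. Choose $D$ so that every point of $\mathbb R^d$ lies within $\|\cdot\|$-distance $D$ of $2\pi\mathbb Z^d$.

*Step 1: legs for $R=0$.* Prescribe end data $X=(x,\theta,s)$ and $X'=(x',\theta',s')$. With $\tau=s'-s$ and $\Delta=\theta'-\theta$, impose

$$|x|,|x'|\le r,\qquad|\tau-\ell P_0|\le C_1+2,\qquad\|\Delta\|\le4D.\tag{14}$$

Here $r$ is small and fixed, and $\ell$ is large.

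By (13), $\partial_e\tau<0$, and there is a unique leg of Lemma 2 with these data. Its slow energy is $e=e_0+O(1/\ell)$, and its fast action is $I=\kappa^{-1}\Delta/\tau$. The same holds on a slightly larger set of data. Let primes denote final values. Three strict inequalities hold.

**(a)** If $|x|=r$ then $xy<0$, and if $|x'|=r$ then $x'y'>0$. This follows from (12) and Lemma 2.

**(b)** If $|\tau-\ell P_0|\ge C_1+1$, then $e_0-K'$ has the sign of $\tau-\ell P_0$. Indeed, (13) shows that $\ell(P(e)-P_0)$ has that sign and has modulus at least 1. Hence $e_0-e$ has the same sign, with modulus at least a constant times $1/\ell$. The difference $K'-e=\frac12I\cdot\kappa I$ is only $O(\ell^{-2})$.

**(c)** Suppose $\|\Delta\|=4D$, and choose $\lambda\in2\pi\mathbb Z^d$ with $\|\lambda-\Delta/2\|\le D$. For $0\le\vartheta\le1$,

$$\langle\lambda,\Delta-\vartheta\lambda\rangle\ge\|\Delta/2\|^2-\|\lambda-\Delta/2\|^2\ge3D^2.$$

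Thus, as $\theta'$ moves along the segment to $\theta'-\lambda$, the constraints (14) remain valid and $\lambda\cdot I'\ge3D^2/\tau$.

Fix two large integers $\ell_0,\ell_1$ such that the intervals $\mathcal T_i=\{\tau:|\tau-\ell_iP_0|\le C_1+2\}$ are disjoint. Take $C_0$ larger than all momenta on the corresponding legs.

*Step 2: legs for small $R$.* When $R=0$, the variables $(x,x',\tau)$ are coordinates on the three-dimensional family of slow legs. This family is open among the section-to-section orbits. Consequently the shooting map

$$(p,y,I)\mapsto(\phi',x',\theta'),$$

at fixed $x,\theta,s,s'$, has an invertible derivative. A vector in its kernel would give a variation of legs with $\delta x=\delta x'=\delta\tau=0$ and $\delta I=0$.

Since $\ell_0,\ell_1$ are fixed, Gronwall's inequality makes the flow of $K$ along a leg $C^1$-close to the flow with $R=0$. This holds uniformly in the starting time and in the lifts of the angles. For small $\zeta$, the implicit function theorem gives a unique nearby leg for all data (14), depending smoothly on the data.

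By compactness, the sign conditions in (a)–(c) persist. The slow components of the legs stay in $\mathcal U$, and $d\phi/ds\geq c_0>0$ wherever $\cos\phi\geq0$.

Fix $\sigma$. The $k$-th leg has $\ell=\ell_{\sigma_k}$ and runs from $\phi=2\pi k$ to $\phi=2\pi(k+1)$. At each crossing we centre $(x,y)$ at the lift of $z_*$ determined by the sequence of unperturbed legs. Define

$$S_k(X,X')=\int\big(p\,d\phi+q\,d\psi+I\cdot d\theta-(K-e_0)\,ds\big)-\Theta(x',y')+\Theta(x,y),$$

with the integral taken along the leg. The first variation formula gives

$$dS_k=y'dx'-y\,dx+I'\cdot d\theta'-I\cdot d\theta+(e_0-K')\,ds'-(e_0-K)\,ds.\tag{15}$$

By local uniqueness of the legs, $S_k$ is unchanged when both ends are translated by the same period of $R$ in $(\theta,s)$.

*Step 3: minimization.* For a positive integer $k_0$, minimize

$$\sum_{k=-k_0}^{k_0-1}S_k(X_k,X_{k+1})$$

over the sequences whose consecutive pairs satisfy (14), with $\theta_{-k_0}=0$ and $s_{-k_0}=0$. This set is compact, so a minimizer exists. We exclude each type of boundary in turn.

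- Suppose $|x_k|=r$ with $|k|<k_0$. By (15) and (a), the derivative of the sum in $x_k$ has the sign of $x_k$. Moving $x_k$ inwards lowers the sum.
- Suppose $s_{k+1}-s_k$ is the upper endpoint of $\mathcal T_{\sigma_k}$. Subtract $s_*$ from *all* $s_j$ with $j>k$. The constraints still hold, and by periodicity only $S_k$ changes. It decreases by (15) and (b), since $s_*\le1$. At the lower endpoint, add $s_*$ instead.
- Suppose $\|\theta_{k+1}-\theta_k\|=4D$. Subtract the vector $\lambda$ of (c) from all $\theta_j$ with $j>k$. Again only $S_k$ changes, and it decreases by (15) and (c).

The minimizer is therefore stationary in every $X_k$ with $|k|<k_0$. By (15), the values of $y$, $I$ and $K$ agree on the two sides of each junction. Since $\partial_pK>0$ there, so do the values of $p$. The legs form a single solution.

*Step 4: infinite sequences.* Translate this solution by periods of $R$ so that $s_0\in[0,1]$ and $\theta_0\in[0,2\pi]^d$. For each $k$, the data $X_k$ then range over a compact set independent of $k_0$. A diagonal subsequence converges as $k_0\to\infty$, and its limit is the required solution. ∎

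The proof uses no information about $R$ beyond its size and its periodicity. In particular, no exponentially small splitting has to be computed.

## 6. Permanent coexistence of phase separation and chaos

**Theorem 1.** *Let $W\neq0$ and $W^2\neq U_aU_b$. For every $\delta>0$ there are $\varepsilon_0,c,C>0$, an energy $E$ and disjoint compact intervals $\mathcal T_0,\mathcal T_1\subset(0,\infty)$ such that, for all $0<\varepsilon<\varepsilon_0$, the shell $H=E$ contains a compact invariant set $\Lambda$ with the following properties.*

1. *Everywhere on $\Lambda$, the populations are within $\delta$ of (4) and $S_{mix}<\delta$.*
2. *For every $\sigma\in\{0,1\}^{\mathbb Z}$, some orbit in $\Lambda$ has $\phi_1-\phi_3\in2\pi\mathbb Z$ exactly at a sequence of times $t_k$ with $\varepsilon(t_{k+1}-t_k)\in\mathcal T_{\sigma_k}$.*
3. *The topological entropy of the flow on $\Lambda$ lies between $c\varepsilon$ and $C\varepsilon$. The set carries an ergodic invariant measure with positive entropy and first Lyapunov exponent at least $c\varepsilon$.*
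4. *If $U_a=U_b=U$, $N=M$ and $0<W<5U/4$, then every point of $\Lambda$ is joined, by a path within the shell, to a state with $S_{mix}=\log2$.*

*Proof.* Choose a base point satisfying (6), so close to (4) that property 1 holds there with $\delta/2$ and that $B/A<b_0$. Proposition 1 provides a slip pair with $\kappa P'(e_0)<0$. For small $\varepsilon$, Proposition 3 applies to (10).

Let $\Lambda$ be the closure of the union of the resulting orbits in the phase space of $H$. By (7), its populations are within $O(\varepsilon)$ of the base point, which gives property 1. Property 2 follows from (11), after a slight enlargement of the two intervals.

*Entropy.* The flow on $\Lambda$ crosses $\{\phi=0\}$ transversally and with bounded return time. The return time is thus continuous, and it takes values in $\varepsilon^{-1}(\mathcal T_0\cup\mathcal T_1)$. Recording the interval at each return maps $\Lambda\cap\{\phi=0\}$ continuously onto $\{0,1\}^{\mathbb Z}$, and carries the return map to the shift.

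The return map therefore has entropy at least $\log2$. By the variational principle [17] and Abramov's formula [18], the flow has entropy at least $\varepsilon\log2/\max(\mathcal T_0\cup\mathcal T_1)$.

The Jacobian of the vector field of (8) is bounded uniformly in $\varepsilon$, because the large term contributes only a constant vector. All Lyapunov exponents in the time $t$ are thus $O(\varepsilon)$. Ruelle's inequality [17] bounds the entropy of an ergodic measure by the sum of its positive exponents. Together with the variational principle, it gives the remaining claims of property 3.

*Accessibility of mixed states.* Rescale so that $U=N=M=1$. As the base point tends to (4), we have $E\to3/4$. The uniform state has energy $H_0=(1+w)/3<3/4$.

Consider a polygonal path of positive populations with two segments. First increase $\bar p$ from the base point until $n_3=u_0$. On this segment $H_0=E+\bar p^2\ge E$. Then move in a straight line to $n=m=(v_0/2,1-v_0,v_0/2)$.

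As $u_0,v_0\to0$, the second segment tends to $n=(1-\chi,\chi,0)$, $m=(0,1,0)$, with $0\le\chi\le1$. There

$$H_0=\tfrac34+(\chi-\tfrac12)^2+w\chi>\tfrac34.$$

If the base point was chosen close enough to (4), it follows that $H_0\ge E>(1+w)/3$ along the entire path.

The function $H_0-(1+w)/3$ is a homogeneous quadratic form in the displacement from the uniform state. Each ray from that state through the path therefore crosses $H_0=E$ transversally, at positive populations.

Fix the phases of a given point of $\Lambda$. For small $\varepsilon$, the implicit function theorem gives a unique nearby solution of $H=E$ on each of these rays and on the neighbouring ones. This solution depends continuously on the ray. The given point is the solution on a ray $O(\varepsilon)$-close to the first one, and on the last ray $n=m$. This proves property 4. ∎

The threshold $5/4$ is sharp. A state with $n=m$ has $H_0\ge(U+W)N^2/3$, which exceeds the energy $3UN^2/4$ of (4) when $W>5U/4$.

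## 7. Longer rings and open sets of initial conditions

### 7.1. Rings of any length

**Theorem 2.** *Consider a ring of $L\ge4$ wells with $0<W^2<U_aU_b$, and average (3) over all wells. Take any distribution in which each well holds exactly one species and $n_1=n_L>0$. Properties 1–3 of Theorem 1 hold with this distribution in place of (4), and with $\phi_1-\phi_L$ in place of $\phi_1-\phi_3$.*

*Proof.* Define the slow variables on the bond $(1,L)$ as in section 3. Use the $2L-4$ populations of the other wells as fast actions. Their angles are measured from $(\phi_1+\phi_L)/2$ or $(\psi_1+\psi_L)/2$, according to the species. Equation (5) still holds, and $F$ now has a positive definite Hessian.

Each of the other hopping terms is a cosine whose argument contains a nonzero integer combination of fast angles. Choose a nearby base point with positive populations and rational frequency vector $\omega$, such that none of these finitely many combinations has zero frequency and no component of $\omega$ vanishes. Such points are dense. The ratio $B/A=\bar T_bm_1/(\bar T_an_1)$ is as small as we wish.

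A shift of the form (7) removes these hopping terms to leading order. Taking one fast angle as time gives (10) with $d=2L-5$. The matrix $\kappa$ represents the Hessian of $F$ on $\omega^\perp$, so it is positive definite. Propositions 1 and 3 now apply as in section 6. ∎

### 7.2. Lifetime of demixing in the trimer

Theorem 1 concerns special orbits. The next result covers open sets of initial conditions, regular or chaotic. It is an application of Nekhoroshev theory [19, 20].

**Theorem 3.** *For every $W$ with $W^2<U_aU_b$, and for almost every other real $W$, there is $a>0$ with the following property. Given $n_{\min}>0$, for all sufficiently small $\varepsilon$, every solution whose six initial populations are at least $n_{\min}$ satisfies*

$$|n_j(t)-n_j(0)|+|m_j(t)-m_j(0)|\le\varepsilon^a\qquad\text{for }|t|\le\exp(\varepsilon^{-a}).$$

*In particular, $S_{mix}$ changes by $O(\varepsilon^a)$ during this time.*

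*Proof.* We use a special case of theorem 2.4 of Bounemoura and Niederman [20]. Let $H_0$ be quadratic on a ball in $\mathbb R^4$, with Hessian $G$. Suppose that there is $c_1>0$ such that the following holds for all $k\geq1$: on every nonzero subspace whose orthogonal complement is spanned by integer vectors of $\ell^1$-norm at most $k$, the quadratic form $G$ has all eigenvalues larger than $c_1k^{-14}$ in modulus.

Their theorem then gives $a'>0$ with the following property. For a real-analytic perturbation of sufficiently small size $\chi$ on a fixed complex neighbourhood, actions starting in the concentric ball of half the radius vary by less than $25\chi^{a'}$ for $|t|<\exp(\chi^{-a'})$.

Take the actions $(n_1,n_2,m_1,m_2)$. Then $G=G_0+WG_1$ with $G_0>0$. If $W^2<U_aU_b$, then $G>0$ and the hypothesis holds.

In general, the smallest modulus of an eigenvalue on a subspace is at least a fixed constant times $\min_i|1+W\lambda_i|$. Here the $\lambda_i$ are the eigenvalues of $G_1$ relative to $G_0$ on that subspace, and there are at most four of them.

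Fix $W_0>0$ and $k\geq2$. The set of $|W|\le W_0$ with $|1+W\lambda_i|\le k^{-14}$ is empty unless $|\lambda_i|\ge1/(2W_0)$. Its measure is therefore at most $4W_0k^{-14}$. There are $O(k^{12})$ subspaces to consider. By the Borel–Cantelli lemma, almost every $W$ belongs to these exceptional sets for only finitely many $k$. After discarding the countably many values $W=-1/\lambda_i$, we obtain the hypothesis.

Cover the allowed initial populations by finitely many half-radius balls, with $V$ analytic near each full ball. Then take $\chi=O(\varepsilon^2)$ and $a<2a'$. ∎

## 8. Concluding remarks

We have proved that a binary mixture can be chaotic and almost perfectly demixed for all times. For twin species, at small tunnelling and at energies close to that of (4), the results are as follows.

| Interaction ratio | Permanently demixed chaos | Complete mixing allowed by energy | Exponential lifetime for open sets |
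|---|---|---|---|
| $0<W/U<1$ | yes | yes | every ratio |
| $1<W/U<5/4$ | yes | yes | almost every ratio |
| $W/U>5/4$ | yes | no | almost every ratio |

The first two rows concern the situation left open in [4], where mixing is energetically possible but does not occur. At small tunnelling, its absence can be established without locating any regular island.

The results are asymptotic and concern the mean-field equations. We give no numerical value for $\varepsilon_0$, so we do not certify the particular trajectories simulated in [4]. We do not claim that $\Lambda$ has positive volume, and nearby orbits might eventually mix by Arnold diffusion. The case $W^2=U_aU_b$, where the slow kinetic energy degenerates, remains open.

## Appendix A. Proof of Proposition 1

We use Melnikov's method [21] together with reversibility. Rescale so that $A=1$ and $B=b$, and put $\nu=p+wq$. The equations are

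$$\dot\phi=2\nu,\quad\dot\nu=-\sin\phi-wb\sin\psi,\quad\dot\psi=w\dot\phi+2\mu q,\quad\dot q=-b\sin\psi.$$

They are reversible under $\mathcal R:(\phi,\psi,p,q)\mapsto(-\phi,-\psi,p,q)$.

**The invariant cylinder.** For $b=0$, the cylinder $\{\phi=\pi,\nu=0\}$ is normally hyperbolic. Its upper separatrix is

$$\phi_0(t)=2\arctan\sinh(\sqrt2\,t),\qquad\psi(t)=\psi(0)+w\phi_0(t)+2\mu qt.$$

Cut off the term $b\cos\psi$ smoothly in the region $|q|\ge1/2$. The orbits constructed below never enter this region. By Fenichel's theory [22], the cylinder persists as an $\mathcal R$-invariant graph $\mathcal N_b$ over $(\psi,q)$, with $\phi-\pi=O(b)$ and $\nu=O(b)$. This graph and compact pieces of its stable and unstable manifolds depend on their coordinates and on $b$ with any prescribed finite smoothness.

The function $\Pi=\nu^2-\cos\phi-1$ is $O(b^2)$ on $\mathcal N_b$. Put $q=\sqrt b\,\hat q$ and use the time $\sqrt b\,t$. As $b\to0$, the vector field on $\mathcal N_b$ and its integral $(h-1)/b$ converge in $C^2$, on bounded sets, to those of the pendulum

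$$\hat h=\mu\hat q^2-\cos\psi.$$

Its regular closed orbits therefore persist, and their rescaled periods converge in $C^1$ as functions of the rescaled energy.

For $-1<\operatorname{sgn}(\mu)\hat h<1$, the level set is one libration, and the derivative of its period has the sign of $\mu$. For $\operatorname{sgn}(\mu)\hat h>1$, it consists of two rotations, and the derivative has the opposite sign. The corresponding orbits on $\mathcal N_b$ are hyperbolic within their energy levels. Each is invariant under $\mathcal R$, which preserves $q$.

**The splitting.** On the section $\phi=0$, near $\nu=\sqrt2$, the unstable manifold of $\mathcal N_b$ is a graph over $(\psi,q)$. Let $E^u(\psi,q)$ be the value of $h$ on this graph.

Along solutions, $\dot\Pi=-wb\,\dot\phi\sin\psi$. The coefficient of $b$ in the expansion of $\Pi$ on the unstable manifold vanishes on the unperturbed cylinder. Integrating along the unperturbed separatrix thus gives

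$$E^u=1+\mu q^2-b\cos\psi-bw\int_{-\infty}^0\dot\phi_0\sin(\psi+w\phi_0+2\mu qt)\,dt+O(b^2),\tag{A1}$$

with the remainder estimated in $C^1$. By reversibility, the corresponding function for the stable manifold is $E^s(\psi,q)=E^u(-\psi,q)$.

Choose $\psi_*\in\{0,\pi\}$ so that $\mu\cos(\psi_*-\pi w)\ge0$. Set $q_*=\sqrt b\,\hat q_*$, where $|\mu|\hat q_*^2$ equals either $1/2$ or $3$. Let $z_*$ be the point of the unstable graph above $(\psi_*,q_*)$, and let $e_0$ be its energy. Evaluating the integral in (A1) at $q=0$ gives

$$\frac{e_0-1}{b}=\mu\hat q_*^2-\cos(\psi_*-\pi w)+O(\sqrt b).$$

After multiplication by $\operatorname{sgn}\mu$, the limit lies in $[-1/2,1/2]$ for the first choice and in $[2,3]$ for the second. Hence $z_*$ lies on the unstable manifold of a libration or of a rotation $\gamma$, respectively. These give the two signs of $P'(e_0)$.

Since $\mathcal Rz_*=z_*$ and $\mathcal R\gamma=\gamma$, the orbit $\Gamma$ of $z_*$ is homoclinic to $\gamma$. Its $(\phi,\nu)$-projection is $O(b)$-close to the upper separatrix. It therefore has the crossing properties required of a slip pair.

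**Transversality.** Within the section and the level $h=e_0$, the two manifolds are the curves $E^u=e_0$ and $E^s=e_0$. At $z_*$ their gradients are $(\pm\partial_\psi E^u,\partial_qE^u)$. It suffices to show that both partial derivatives are nonzero.

By (A1), $\partial_qE^u=2\mu q_*+O(b)\ne0$. Moreover,

$$\partial_\psi E^u=-b\cos\psi_*\;\mathcal M(2\mu q_*)+O(b^2),\qquad\mathcal M(\Omega)=w\int_0^\infty\dot\phi_0\cos(w\phi_0+\Omega t)\,dt.$$

We have $\mathcal M(0)=\sin\pi w$, which settles the case of noninteger $w$.

If $w$ is a nonzero integer, integration by parts gives

$$\mathcal M'(0)=\int_0^\infty(\cos\pi w-\cos w\phi_0)\,dt.$$

The integrand has constant sign and is not identically zero, so $\mathcal M'(0)\neq0$. The leading term of $\partial_\psi E^u$ is then of exact order $b^{3/2}$, and dominates the remainder. ∎

## Appendix B. Proof of Lemma 2

Take a section transverse to $\gamma$, with analytic coordinates $(\xi,\eta,e)$ in which the local stable and unstable manifolds are $\xi=0$ and $\eta=0$. Solving the first component of the return map for $\xi_j$, we can write the map as

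$$\xi_j=\xi_{j+1}\,g_1(\xi_{j+1},\eta_j,e),\qquad\eta_{j+1}=\eta_j\,g_2(\xi_{j+1},\eta_j,e).$$

On a complex polydisc of small radius $r_1$ about $(0,0,e_0)$, hyperbolicity gives $|g_1|,|g_2|\le\rho<1$. For small $r_1$, the right-hand sides also define a contraction on finite sequences in the supremum norm.

Given $(\eta_0,\xi_\ell,e)$ in the polydisc, there is thus a unique solution. It is holomorphic in these data and satisfies

$$|\xi_j|\le r_1\rho^{\ell-j},\qquad|\eta_j|\le r_1\rho^{j}.$$

One return takes the time $P(e)+O(|\xi|+|\eta|)$, so the total time is $\ell P(e)+O(1)$. By Cauchy's estimates, this $O(1)$ bound and the bounds $\xi_0,\eta_\ell=O(\rho^\ell)$ also hold for the first two derivatives on a smaller polydisc.

The orbit $\Gamma$ passes through points with $(\xi,\eta)=(0,\eta^+)$ and $(\xi^-,0)$ inside this smaller polydisc. The flow along $\Gamma$ maps neighbourhoods of these points to neighbourhoods of $z_*$ in $\{\phi=0\}$. These maps are analytic, preserve energy and do not depend on $\ell$. They send $\xi=0$ to $y=y^s(x,e)$ and $\eta=0$ to $y=y^u(x',e)$, respectively.

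It follows that the map $(\eta_0,\xi_\ell,e)\mapsto(x,x',e)$ converges in $C^2$ to a local diffeomorphism as $\ell\to\infty$. For large $\ell$ it has an inverse on a fixed neighbourhood of $(0,0,e_0)$, with uniformly bounded derivative. Substituting this inverse, and adding the two flight times along $\Gamma$, gives the estimates of the lemma.

If $r_1$ and then this neighbourhood are small enough, the legs lie in the interior of $\mathcal U$. ∎
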